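\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Measurable exponents depending on the solution]{Well-posedness and global gradient estimates for parabolic equations whose exponent is a measurable function of the solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nonstandard growth, $p(u)$-Laplacian, discontinuous exponent, $L^1$-contraction, global gradient estimates}
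\subjclass[2020]{35K92, 35K59, 35A02, 35B65, 35R05}

\begin{abstract}
We consider the Dirichlet problem for the equation
\[
u_t-\dv\left(|\nabla u|^{p(x,t,u)-2}\nabla u\right)=f\quad\text{in }Q_T=\Omega\times(0,T).
\]
The exponent ranges over an arbitrary interval $[p^-,p^+]\subset(1,\infty)$ and is only Borel measurable in $(t,u)$. We prove that an energy solution exists if $p$ is continuous in $x$. It is unique, and obeys the $L^1$-contraction principle, if $p$ is H\"older continuous in $x$ of order greater than $\frac12$. If $p$ is Lipschitz continuous in $x$ and the data have integrable gradients, then the solution and its flux $V$ satisfy the global estimates
\[
|\nabla u|\in L^\infty(0,T;L^1(\Omega)),\qquad |V|^{-1}|\curl V|^2\in L^1(Q_T).
\]
Examples show that the first inclusion fails with $L^r$ in place of $L^1$ for every $r>1$, even for smooth data, and that there may be no solution if $p$ is merely Borel in $(x,u)$.
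\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the problem
\begin{equation}\label{eq:main}
\begin{split}
&u_t-\dv\left(|\nabla u|^{p(z,u)-2}\nabla u\right)=f(z)\quad\text{in }Q_T=\Omega\times(0,T),\\
&u=0\text{ on }\partial\Omega\times(0,T),\qquad u(x,0)=u_0(x)\text{ in }\Omega,
\end{split}
\end{equation}
where $z=(x,t)$ and $\Omega\subset\R^N$, $N\ge2$, is a bounded domain with $\partial\Omega\in C^{2+\beta}$, $\beta\in(0,1)$.

Exponents that depend on the state of the medium occur in models such as the thermistor \cite{Zh}. They become discontinuous when the diffusion law switches at a threshold value of the unknown, as in the two-phase problem of \cite{CKS}. The energy space of \eqref{eq:main} is then unknown in advance, the operator is not monotone, and the function $z\mapsto p(z,u(z))$ has no modulus of continuity.

Much is known when $p=p(z)$ is prescribed. For a Lipschitz continuous exponent with $p^->\frac{2(N+1)}{N+2}$ and a sufficiently integrable $f$, Arora and Shmarev \cite{AS} showed that the inclusion $|\nabla u_0|\in L^r(\Omega)$, $r\ge\max\{2,p^+\}$, persists in time and is accompanied by second-order regularity. Double phase equations are treated in \cite{AS2}. Continuity in $t$ can be dispensed with both in the existence theory \cite{BGS} and in a number of regularity results \cite{AGT,An,Oh}.

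For exponents depending on $u$, Andreianov, Bendahmane and Ouaro \cite{ABO} proved well-posedness of the stationary problem with absorption. They assume that $p$ is regular and that $p^->N$. Chipot and de Oliveira \cite{CO} obtained existence for the stationary problem under hypotheses of the same kind. In both cases the condition $p^->N$ makes $u$ H\"older continuous, which brings the problem back to spaces with a log-H\"older exponent. For the evolution equation, Antontsev and Shmarev \cite{AnS} studied the nonlocal variant, where $p$ depends on an integral of $u$.

The general uniqueness theory does not cover \eqref{eq:main} either. The $L^1$-contraction theorems of Otto \cite{Ot} and of Carrillo and Wittbold \cite{CW} require a fixed order of growth and a quantitative modulus of continuity of the diffusion flux in $u$. Measurable dependence on $u$ is allowed in the kinetic theory of \cite{CP,CK}, where the diffusion flux is linear in $\nabla u$. It is also allowed in the semicontinuity theorem of De Giorgi, Buttazzo and Dal Maso \cite{DBD} for variational integrals. This leads to the question:
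\begin{quote}\centering\it
how much regularity of the exponent is needed for problem \eqref{eq:main} to be well posed, and which properties of the initial gradient does its solution retain?
\end{quote}

We show that no regularity in $u$ or $t$ is needed, and no relation between $p^-$, $p^+$ and $N$. Regularity in $x$ alone suffices:
\begin{itemize}
\item[(a)] continuity in $x$ yields existence;
\item[(b)] H\"older continuity in $x$ of order $\alpha>\frac12$ yields uniqueness and the comparison principle;
\item[(c)] Lipschitz continuity in $x$ yields global first and second-order estimates, in particular the persistence of the inclusion $|\nabla u|\in L^1(\Omega)$.
\end{itemize}
In contrast with \cite{AS}, no order of integrability $r>1$ persists in this class. The results apply, for instance, to the exponent equal to $p_1$ where $u<0$ and to $p_2$ where $u\ge0$, with arbitrary $p_1,p_2>1$.

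The paper is arranged as follows. Section \ref{sec:prelim} introduces the notion of solution and the regularized problem, and states the results. Section \ref{sec:ineq} collects the pointwise and integral inequalities. Section \ref{sec:est} contains the uniform estimates on classical solutions. The main results are proved in Section \ref{sec:proofs}, and one integral inequality is proved in Appendix \ref{sec:app}.

\section{Preliminaries, assumptions and results}\label{sec:prelim}

\subsection{The function spaces}
We work in the classical Lebesgue and Sobolev spaces. The following well-known fact is used throughout:
\begin{equation}\label{eq:null}
\text{if $v\in W^{1,1}_{\rm loc}$ and $Z\subset\R$ has measure zero, then $\nabla v=0$ a.e.\ on $v^{-1}(Z)$.}
\end{equation}
For the standard properties of Young measures we refer to \cite[Sec.~3]{Mu}.

\subsection{Assumptions and notation}
We always assume that $u_0\in L^2(\Omega)$, $f\in L^2(Q_T)$, and that $p=p(x,t,k)$ is a Borel function on $\R^{N+2}$ with
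\[
1<p^-\le p\le p^+<\infty .
\]
Set $\ell=\min\{2,p^-\}$ and $q=\max\{2,p^+\}$.

For $\sigma>0$, a \emph{$\sigma$-pair} consists of compact sets $K\subset Q_T$ and $G\subset[0,T]\times\R$ such that both $Q_T\setminus K$ and $\big((0,T)\times(-\frac1\sigma,\frac1\sigma)\big)\setminus G$ have measure less than $\sigma$. We write
\[
K*G=\{(x,t,k):\ (x,t)\in K,\ (t,k)\in G\}.
\]
Existence will be proved under the condition
\begin{equation}\label{eq:L}
\text{for every $\sigma>0$ there is a $\sigma$-pair such that the restriction of $p$ to $K*G$ is continuous.}
\end{equation}
It holds whenever $p$ is continuous in $x$, by Lusin's theorem for the map $(t,k)\mapsto p(\cdot,t,k)\in C(\overline\Omega)$. It also holds whenever $p$ is continuous in $k$, by the Scorza-Dragoni theorem. The other results use the condition
\begin{equation}\label{eq:H}
|p(x,t,k)-p(y,t,k)|\le L|x-y|^\alpha\quad\text{for all }x,y,t,k .
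\end{equation}
The flux and the energy density of a function $u$ are denoted by
\[
V_u=|\nabla u|^{p(z,u)-2}\nabla u,\qquad E_u=|\nabla u|^{p(z,u)} .
\]

\begin{definition}\label{def}
A function $u$ is an energy solution of problem \eqref{eq:main} if
\begin{enumerate}
\item $u\in L^\infty(0,T;L^2(\Omega))\cap L^1(0,T;W^{1,1}_0(\Omega))$ and $E_u\in L^1(Q_T)$;
\item the inequality
\begin{equation}\label{eq:def}
\int_{Q_T}\left(-\widehat S(u)\varphi_t+S(u)V_u\cdot\nabla\varphi+S'(u)E_u\varphi\right)dz\le\int_{Q_T}fS(u)\varphi\,dz
\end{equation}
holds for every bounded, nondecreasing, Lipschitz continuous $S$ which is $C^1$ off a finite set, every primitive $\widehat S$ of $S$, and every $0\le\varphi\in C_c^\infty(\R^N\times(0,T))$, provided that $S(0)=0$ or $\supp\varphi\subset Q_T$;
\item $u(\cdot,t)\to u_0$ in $L^2(\Omega)$ as $t\to0^+$.
\end{enumerate}
\end{definition}

The choice $S=\pm1$ shows that $u$ solves the equation in the sense of distributions. In particular, $u$ has a representative which is weakly continuous in $L^2(\Omega)$, and (3) refers to it. A strong solution in the sense of \cite{AS}, with the exponent $p(z,u(z))$, is an energy solution because $S(u)\varphi$ is an admissible test function for it.

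\textbf{Notation.} We write $r^\pm=\max\{\pm r,0\}$ and $H=\one_{(0,\infty)}$. We fix a smooth nondecreasing $H_1$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and set
\[
H_\delta(r)=H_1(r/\delta),\qquad\psi_\delta=H_\delta',\qquad G_\delta(r)=\int_0^rH_\delta(s)\,ds .
\]
The matrices $DV$ and $\curl V$ have the entries $D_jV_i$ and $D_jV_i-D_iV_j$, where only spatial derivatives are taken. The quotient $|\curl V|^2/|V|$ is read with $0/0=0$.

\subsection{Regularized problem}
For $\epsilon\in(0,1)$ and $w\ge0$ let
\[
m_\epsilon(w)=\left(\frac{\epsilon^2+w^2}{1+\epsilon^2w^2}\right)^{1/2}.
\]
This number lies between $1$ and $w$. Moreover, $\epsilon\le m_\epsilon\le\epsilon^{-1}$ and $0\le wm_\epsilon'/m_\epsilon\le1$.

We say that smooth functions $p_j$ with values in $[p^-,p^+]$ \emph{approximate} $p$ if
\begin{equation}\label{eq:approx}
\text{for every $\sigma>0$ there is a $\sigma$-pair such that $p|_{K*G}$ is continuous and $p_j\to p$ uniformly on $K*G$.}
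\end{equation}
Under \eqref{eq:L} such functions exist. Take $2^{-j}$-pairs $(K_j,G_j)$ as in \eqref{eq:L}. By Tietze's theorem and mollification there are $p_j$ with $|p_j-p|\le1/j$ on $K_j*G_j$. The intersections of the $K_j$ and of the $G_j$ over $j\ge i$ form a $2^{1-i}$-pair, which gives \eqref{eq:approx}.

Let $\epsilon_j\to0$, and let $u_{0j}\in C_c^\infty(\Omega)$ and $f_j\in C_c^\infty(Q_T)$ converge in $L^2$ to $u_0$ and $f$. Consider the problem
\begin{equation}\label{eq:reg}
\begin{split}
&\partial_tu_j-\dv V_j=f_j,\qquad V_j=m_{\epsilon_j}(|\nabla u_j|)^{p_j(z,u_j)-2}\nabla u_j,\\
&u_j=0\text{ on }\partial\Omega\times(0,T),\qquad u_j(\cdot,0)=u_{0j}.
\end{split}
\end{equation}
For fixed $j$ the flux is smooth and uniformly elliptic, and its derivatives in $(z,u)$ grow at most linearly in the gradient. By \cite[Ch.~V, Theorem 6.1]{LSU}, problem \eqref{eq:reg} has a solution $u_j\in C^{2+\beta,1+\beta/2}(\overline Q_T)$, which is smooth in $Q_T$.

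Put $E_j=V_j\cdot\nabla u_j$. Let $(w,V,E)$ be either $(|\nabla u_j|,V_j,E_j)$ or $(|\nabla u|,V_u,E_u)$. Then $|V|$ lies between $w^{\ell-1}$ and $w^{q-1}$, and $E=|V|w$. Hence
\begin{equation}\label{eq:growth}
E\ge\min\{w^\ell,w^q\},\qquad w^\ell+|V|^{q'}+|V|\ln^2w\le C(p^\pm)(1+E).
\end{equation}
Multiplication of \eqref{eq:reg} by $u_j$ gives
\begin{equation}\label{eq:energy}
\begin{split}
&\|u_j(t)\|_{2,\Omega}\le\|u_{0j}\|_{2,\Omega}+\int_0^t\|f_j\|_{2,\Omega}\,ds,\\
&\int_{Q_T}E_j\,dz\le C(T)\left(\|u_{0j}\|^2_{2,\Omega}+\|f_j\|^2_{2,Q_T}\right).
\end{split}
\end{equation}

\subsection{Main results}

\begin{theorem}[Existence]\label{th:ex}
If $p$ satisfies \eqref{eq:L}, in particular if $p$ is continuous in $x$, then problem \eqref{eq:main} has an energy solution.
\end{theorem}

\begin{theorem}[Contraction and uniqueness]\label{th:un}
Let \eqref{eq:H} hold with $\alpha>\frac12$. If $u$ and $v$ are energy solutions with the data $(u_0,f)$ and $(v_0,g)$, then for a.e.\ $t\in(0,T)$
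\[
\int_\Omega(u-v)^+(x,t)\,dx\le\int_\Omega(u_0-v_0)^+dx+\int_0^t\!\!\int_\Omega(f-g)^+dx\,ds .
\]
In particular, problem \eqref{eq:main} has exactly one energy solution.
\end{theorem}

\begin{theorem}[Gradient estimates and second-order regularity]\label{th:gr}
Let \eqref{eq:H} hold with $\alpha=1$, and suppose that
\[
\mathcal M:=1+\|u_0\|^2_{2,\Omega}+\|f\|^2_{2,Q_T}+\|\nabla u_0\|_{1,\Omega}+\|\nabla f\|_{1,Q_T}<\infty .
\]
\begin{itemize}
\item[(i)] The energy solution satisfies $\curl V_u\in L^{\frac{2q}{2q-1}}(Q_T)$ and
\begin{equation}\label{eq:gr}
\esssup_{(0,T)}\|\nabla u(t)\|_{1,\Omega}+\int_{Q_T}\frac{|\curl V_u|^2}{|V_u|}\,dz\le C\mathcal M .
\end{equation}
\item[(ii)] If, in addition, $p$ does not depend on $t$, $u_0=0$ and $f_t\in L^1(Q_T)$, then $u_t$ and $DV_u$ are measures on $Q_T$ of total variation at most $C(\mathcal M+\|f_t\|_{1,Q_T})$.
\end{itemize}
The constants depend only on $\Omega$, $T$, $p^\pm$ and $L$.
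\end{theorem}

\begin{theorem}[Counterexamples]\label{th:ce}\
\begin{itemize}
\item[(i)] There are a Borel exponent $p(x,k)$ with values in $\{2,3\}$ and smooth data for which problem \eqref{eq:main} has no energy solution.
\item[(ii)] For every $r>1$ there are an exponent with values in $[\frac32,\frac52]$ satisfying \eqref{eq:H} with $\alpha=1$, and smooth compactly supported in $x$ data, for which $\|\nabla u(t)\|_{r,\Omega}\to\infty$ as $t\to T$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
Second-order regularity has to be expressed through the flux. A local stationary solution $u(x_1)$ with the constant flux $2$ satisfies $u'=2^{1/(p(u)-1)}$, so its gradient is as irregular as $p$.
\end{remark}

\begin{remark}\rm
We do not know whether Theorem \ref{th:un} holds for $\alpha\le\frac12$, or whether every distributional solution of finite energy satisfies \eqref{eq:def}. The nonlinear sources considered in \cite{AS} are not treated here.
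\end{remark}

Each proof avoids comparing the exponent at two different values of $u$.

For existence we show that $\sqrt{E_j}$ cannot concentrate on a small set of pairs $(t,u_j)$. This follows from a quadratic interaction functional, a device familiar from conservation laws (see \cite{GP}). The flux is then identified by a local div-curl inequality, in the manner of \cite{DHM}.

For uniqueness we use Kruzhkov's doubling of variables, but let the smoothing in the level variable tend to zero before the two points merge. The operators are then compared only on common level sets. For diffusion linear in the gradient, measurable coefficients are handled in a related way in \cite{CP}. The treatment of the boundary follows Carrillo \cite{Ca}.

The gradient estimate uses the multiplier of \cite{AS} with $r=1$. For this value of $r$ the derivative of $p$ in $u$ drops out, as in the classical $BV$ estimates \cite{VH}.

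\section{Pointwise and integral inequalities}\label{sec:ineq}

\subsection{Integration-by-parts formulas}
Let $\vec\nu$ be the outer unit normal to $\partial\Omega$, and let $\mathfrak h$ be the sum of the principal curvatures, positive for a ball. If $X,Y\in C^1(\overline\Omega)^N\cap C^2(\Omega)^N$ are parallel to $\vec\nu$ on $\partial\Omega$, then by \cite[Sec.~3.1.1]{Gr} or \cite[Proposition 3.1]{AS}
\begin{equation}\label{eq:parts}
\int_\Omega\dv X\,\dv Y\,dx=\int_\Omega\sum_{i,k}D_kX_i\,D_iY_k\,dx+\int_{\partial\Omega}\mathfrak h\,(X\cdot\vec\nu)(Y\cdot\vec\nu)\,dS .
\end{equation}

The next proposition is an integration by parts on common level sets. It is proved in Appendix \ref{sec:app}.

\begin{proposition}\label{pro:level}
Let $u,v\in W^{1,1}(\R^N)$ and $0\le\Psi\in C_c^\infty(\R^{2N})$. Let $B_1,B_2$ be integrable vector fields and $e_1,e_2\ge0$ integrable functions. Assume that $B_1,e_1$ vanish where $\nabla u=0$ and that $B_2,e_2$ vanish where $\nabla v=0$. Suppose that, for some Borel representatives,
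\begin{equation}\label{eq:levelhyp}
B_1(x)\cdot\nabla v(y)+B_2(y)\cdot\nabla u(x)\le e_1(x)+e_2(y)\quad\text{whenever }u(x)=v(y),\ \Psi(x,y)>0 .
\end{equation}
Then
\begin{multline*}
\iint H(u(x)-v(y))\big(B_1(x)\cdot\nabla_y\Psi-B_2(y)\cdot\nabla_x\Psi\big)\,dx\,dy\\
\le\liminf_{\delta\to0}\iint\psi_\delta(u(x)-v(y))\big(e_1(x)+e_2(y)\big)\Psi\,dx\,dy .
\end{multline*}
\end{proposition}

\subsection{Pointwise inequalities}
The first lemma shows that fluxes with nearby exponents fail to be monotone only to second order in the difference of the exponents.

\begin{lemma}\label{le:alg}
Let $p_1,p_2\ge p^-$ and $|p_1-p_2|\le\kappa$. Set $\mu(0)=1$ and
\[
\mu(s)=\min\left\{1,\frac{\kappa^2\ln^2s}{4(p^--1)}\right\},\qquad s>0.
\]
Then for all $\xi,\zeta\in\R^N$
\[
(1-\mu(|\xi|))|\xi|^{p_1-2}\xi\cdot\zeta+(1-\mu(|\zeta|))|\zeta|^{p_2-2}\zeta\cdot\xi\le|\xi|^{p_1}+|\zeta|^{p_2}.
\]
\end{lemma}

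\begin{proof}
By symmetry we may assume that $0<s=|\xi|\le\tau=|\zeta|$. It suffices to show that
\[
(1-\mu(s))s^{p_1-1}\tau+\tau^{p_2-1}s\le s^{p_1}+\tau^{p_2}.
\]
After division by $s^{p_1-1}\tau$, and with $y=\ln(\tau/s)\ge0$, this reads
\[
(1-e^{-y})\left(1-e^{(p_2-1)y+(p_2-p_1)\ln s}\right)\le\mu(s).
\]
The left-hand side is at most $1$. It is also at most $y\big(\kappa|\ln s|-(p^--1)y\big)^+\le\kappa^2\ln^2s/(4(p^--1))$.
\end{proof}

Now let $u$ be a $C^2$ function, and let $p$ be smooth with $|\nabla_xp|\le L$. Set
\[
w=|\nabla u|,\quad a=m_\epsilon(w)^{p(z,u)-2},\quad V=a\nabla u,\quad\lambda=|\ln m_\epsilon(w)|,\quad\omega=\sqrt{\delta^2+w^2},\quad n_\delta=\frac{\nabla u}{\omega}.
\]
Where $w>0$, put $n=\nabla u/w$ and $\Pi=I-n\otimes n$.

\begin{lemma}\label{le:point}
At the points where $w>0$,
\begin{equation}\label{eq:point1}
\sum_{i,k}D_kV_i\,D_i(n_\delta)_k\ge\frac{\ell-1}{2}\,\frac a\omega|\Pi D^2u|^2-\frac{L^2}{2(\ell-1)}|V|\lambda^2-R_\delta,
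\end{equation}
with $R_\delta=a\lambda(L+|\partial_up|w)\,\delta^2w\,\omega^{-3}|D^2u|$. The matrix $\mathcal T=DV-(n\cdot DVn)\,n\otimes n$ satisfies
\begin{equation}\label{eq:point2}
\frac{|\mathcal T|^2}{|V|}\le C(p^\pm)\left(\frac aw|\Pi D^2u|^2+L^2|V|\lambda^2\right).
\end{equation}
Where $w=0$, the left-hand side of \eqref{eq:point1} is nonnegative.
\end{lemma}

\begin{proof}
We have $DV=MD^2u+\nabla u\otimes d$ and $Dn_\delta=PD^2u$, where
\[
M=a(\Pi+\theta\,n\otimes n),\qquad P=\omega^{-1}\Pi+\delta^2\omega^{-3}n\otimes n,\qquad d=a\ln m_\epsilon\,(\nabla_xp+\partial_up\,\nabla u),
\]
and $\theta=1+(p-2)wm_\epsilon'/m_\epsilon\in[\ell-1,q-1]$. Since $\Pi\nabla u=0$, the bound $|\Pi d|\le La\lambda$ does not involve $\partial_up$.

The left-hand side of \eqref{eq:point1} equals
\[
\operatorname{trace}(MD^2u\,PD^2u)+\frac w\omega\,\Pi d\cdot D^2u\,n+\delta^2w\,\omega^{-3}(d\cdot n)(n\cdot D^2u\,n).
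\]
The first term is at least $(\ell-1)a\omega^{-1}|\Pi D^2u|^2$, and the last is at least $-R_\delta$. The middle term is at least $-L\lambda aw\omega^{-1}|\Pi D^2u|$. Young's inequality gives \eqref{eq:point1}.

Inequality \eqref{eq:point2} follows from the identities
\[
\Pi\,DV=a\Pi D^2u,\qquad \Pi(DV)^\top n=a\theta\,\Pi D^2u\,n+w\,\Pi d .
\]
Where $w=0$, the sum in \eqref{eq:point1} equals $a\delta^{-1}|D^2u|^2$.
\end{proof}

\section{Uniform estimates on classical solutions}\label{sec:est}
In this section $u$ is the solution of \eqref{eq:reg}, and the index $j$ is omitted.

\subsection{Distribution of the energy among the levels}

\begin{lemma}\label{le:inter}
Let $\zeta\in C_c^\infty(\Omega)$, $0\le\zeta\le1$. There is a constant $C_\zeta$, independent of $j$, such that for every Borel set $B\subset(0,T)\times\R$
\[
\int_{Q_T}\zeta\sqrt E\ \one_B(t,u(z))\,dz\le C_\zeta|B|^{1/2}.
\]
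\end{lemma}

\begin{proof}
Define $\Theta$ by $\Theta(0)=0$ and $\Theta'(s)=\max\{-1,\min\{1,s/\delta\}\}$. Let
\[
I(t)=\iint\Theta(u(x,t)-u(y,t))\,\zeta(x)\zeta(y)\,dx\,dy\ge0 .
\]
Since $\Theta'$ is odd,
\[
I'(t)=2\iint\Theta'(u(x,t)-u(y,t))\,u_t(x,t)\,\zeta(x)\zeta(y)\,dx\,dy.
\]
We substitute the equation, integrate by parts in $x$, and use $|\Theta'|\le1$. This gives
\begin{multline}\label{eq:inter}
\int_0^T\!\!\iint\Theta''(u(x,t)-u(y,t))\,E(x,t)\,\zeta(x)\zeta(y)\,dx\,dy\,dt\\
\le|\Omega|\big(\|u_0\|_{1,\Omega}+\|\nabla\zeta\|_\infty\|V\|_{1,Q_T}+\|f\|_{1,Q_T}\big).
\end{multline}
By \eqref{eq:growth} and \eqref{eq:energy}, the right-hand side is bounded by a constant $C_\zeta^2$ independent of $j$ and $\delta$.

Let $\phi=\delta^{-1}\one_{(-\delta/2,\delta/2)}$ and
\[
h_\delta(t,k)=\int_\Omega\phi(k-u(x,t))\,\zeta\sqrt E\,dx.
\]
We have $\phi*\phi\le\delta^{-1}\one_{(-\delta,\delta)}=\Theta''$ and $2\sqrt{E(x,t)E(y,t)}\le E(x,t)+E(y,t)$. Therefore \eqref{eq:inter} yields $\|h_\delta\|_{L^2((0,T)\times\R)}\le C_\zeta$.

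As $\delta\to0$, the measures $h_\delta\,dt\,dk$ converge weakly to the image of $\zeta\sqrt E\,dz$ under the map $z\mapsto(t,u(z))$. This image thus has a density of $L^2$-norm at most $C_\zeta$, and the assertion follows from H\"older's inequality.
\end{proof}

\subsection{Estimates on the gradient and the flux}

\begin{lemma}\label{le:grad}
Let $|\nabla_xp|\le L$, and let $\mathcal M$ be formed from the data of \eqref{eq:reg}. Then
\[
\sup_{(0,T)}\|\nabla u(t)\|_{1,\Omega}+\int_{Q_T}\frac{|\curl V|^2}{|V|}\,dz\le C\mathcal M,\qquad\|DV\|_{1,Q_T}\le\|u_t\|_{1,Q_T}+C\mathcal M,
\]
with $C=C(\Omega,T,p^\pm,L)$. If $p$ does not depend on $t$ and $u_0=0$, then $\|u_t(t)\|_{1,\Omega}\le\|f_t\|_{1,Q_T}$ for all $t\in(0,T)$.
\end{lemma}

\begin{proof}
We first bound the flux on the boundary. With $\Theta$ as in the previous proof, multiplication of the equation by $\Theta'(u)$ gives
\[
\delta^{-1}\int_{\{|u|<\delta\}}E\,dz\le\|u_0\|_{1,\Omega}+\|f\|_{1,Q_T}.
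\]
At a boundary point where $w>0$, the set $\{|u|<\delta\}$ contains a segment of the inner normal of length $(1+o(1))\delta/w$. Since $E=|V|w$, Fatou's lemma in normal coordinates gives
\begin{equation}\label{eq:bdry}
\int_0^T\!\!\int_{\partial\Omega}|V|\,dS\,dt\le\|u_0\|_{1,\Omega}+\|f\|_{1,Q_T}.
\end{equation}

Next we multiply the equation by $-\dv n_\delta$. As $u_t$ and $f$ vanish on $\partial\Omega$,
\[
\frac{d}{dt}\int_\Omega\omega\,dx+\int_\Omega\dv V\,\dv n_\delta\,dx=\int_\Omega\nabla f\cdot n_\delta\,dx .
\]
Both $V$ and $n_\delta$ are normal on $\partial\Omega$, so we may apply \eqref{eq:parts} and then \eqref{eq:point1}. We integrate in $t$ and let $\delta\to0$ with $j$ fixed. The functions $R_\delta$ are bounded and tend to zero pointwise, so their integrals disappear. The result is
\begin{multline*}
\|\nabla u(t)\|_{1,\Omega}+\frac{\ell-1}2\int_{Q_t\cap\{w>0\}}\frac aw|\Pi D^2u|^2dz\\
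\le\|\nabla u_0\|_{1,\Omega}+\|\nabla f\|_{1,Q_T}+\max|\mathfrak h|\int_0^T\!\!\int_{\partial\Omega}|V|\,dS\,dt+CL^2\int_{Q_T}|V|\lambda^2dz .
\end{multline*}
Since $\lambda\le|\ln w|$, the right-hand side is at most $C\mathcal M$ by \eqref{eq:growth}, \eqref{eq:energy} and \eqref{eq:bdry}.

By \eqref{eq:point2} it follows that $\int_{\{w>0\}}|\mathcal T|^2|V|^{-1}dz\le C\mathcal M$, and hence $\int_{\{w>0\}}|\mathcal T|\,dz\le C\mathcal M$. On $\{w>0\}$ we have
\[
|\curl V|\le2|\mathcal T|,\qquad |DV|\le|\dv V|+(1+\sqrt N)|\mathcal T|,
\]
while $DV=0$ a.e.\ on $\{w=0\}$. The first two estimates follow, because $\dv V=u_t-f$.

Let $p$ be independent of $t$. The difference $W=u(\cdot,t+h)-u(\cdot,t)$ solves
\[
W_t-\dv(\mathcal A\nabla W+\mathcal BW)=f(\cdot,t+h)-f(\cdot,t)
\]
with bounded coefficients and $\mathcal A\ge0$. Multiply by $\Theta'(W)$ and let $\delta\to0$. The term with $\mathcal B$ is bounded by a multiple of $\int_{\{|W|<\delta\}}|\nabla W|\,dz$, which tends to zero. Thus
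\[
\|W(t)\|_{1,\Omega}\le\|W(0)\|_{1,\Omega}+h\|f_t\|_{1,Q_T}.
\]
It remains to divide by $h$ and let $h\to0$, noting that $u_t(\cdot,0)=0$ when $u_0=0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:ex}}\label{sub:ex}
We prove the following more precise statement: \emph{if \eqref{eq:approx} holds, then along a subsequence $(u_j,\nabla u_j,V_j)\to(u,\nabla u,V_u)$ in $L^1(Q_T)$, where $u$ is an energy solution.}

\emph{Step 1: weak limits.} By \eqref{eq:growth}, \eqref{eq:energy} and the compactness lemma of \cite{Si}, we may assume that
\[
u_j\to u\text{ in $L^1(Q_T)$ and a.e.},\qquad\nabla u_j\rightharpoonup\nabla u\text{ in }L^\ell(Q_T),\qquad V_j\rightharpoonup V\text{ in }L^{q'}(Q_T),
\]
and that $\nabla u_j$ generates a Young measure $Y_z$. Then $u\in L^\infty(0,T;L^2(\Omega))\cap L^\ell(0,T;W^{1,\ell}_0(\Omega))$ solves $u_t-\dv V=f$. It is weakly continuous in $L^2(\Omega)$, with $u(0)=u_0$. By \eqref{eq:energy}, $\limsup_{t\to0}\|u(t)\|_{2,\Omega}\le\|u_0\|_{2,\Omega}$, which gives item (3) of Definition \ref{def}.

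\emph{Step 2: convergence of the exponents.} We claim that for every $\eta>0$
\begin{equation}\label{eq:freeze}
\one_{\{|\nabla u_j|\ge\eta\}}\,|p_j(z,u_j)-p(z,u)|\to0\quad\text{in measure.}
\end{equation}
Fix $\zeta$ as in Lemma \ref{le:inter}, take a $\sigma$-pair as in \eqref{eq:approx}, and let $B=\big((0,T)\times(-\frac1\sigma,\frac1\sigma)\big)\setminus G$. By Lemma \ref{le:inter} and \eqref{eq:growth},
\[
\big|\{z:\ \zeta(x)=1,\ |\nabla u_j|\ge\eta,\ (t,u_j)\in B\}\big|\le C(\eta,\zeta)\,\sigma^{1/2}.
\]
Now let $z\in K$ be such that $u_j(z)\to u(z)$ and $|u(z)|<1/\sigma$. These points fill $Q_T$ up to a set of measure $\sigma+C\sigma^2$. For large $j$, the relation $(t,u_j(z))\notin B$ implies $(t,u_j(z))\in G$. If this occurs for infinitely many $j$, then $(t,u(z))\in G$, and $p_j(z,u_j(z))\to p(z,u(z))$ along these $j$ by \eqref{eq:approx}. Thus at every such point
\[
\one_{\{(t,u_j)\notin B\}}|p_j(z,u_j)-p(z,u)|\to0.
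\]
Letting $\sigma\to0$, and then letting $\{\zeta=1\}$ exhaust $\Omega$, we obtain \eqref{eq:freeze}.

Put $A(z,\xi)=|\xi|^{p(z,u(z))-2}\xi$. Where $|\nabla u_j|<\eta\le1$, both $V_j$ and $A(z,\nabla u_j)$ are bounded by $\eta^{\ell-1}$. The set $\{|\nabla u_j|>1/\eta\}$ has measure at most $C\eta^\ell$. Finally, $m_{\epsilon_j}(w)\to w$ uniformly on $[\eta,1/\eta]$. Together with \eqref{eq:freeze}, this shows that
\begin{equation}\label{eq:flux}
V_j-A(z,\nabla u_j)\to0\quad\text{in measure.}
\end{equation}
Hence $(\nabla u_j,V_j)$ generates the image of $Y_z$ under $\xi\mapsto(\xi,A(z,\xi))$. Both sequences are equi-integrable, so
\[
\nabla u=\int\xi\,dY_z,\qquad V=\int A(z,\xi)\,dY_z .
\]
The function $E(z)=\int A(z,\xi)\cdot\xi\,dY_z$ is integrable. Moreover, $\int\chi E\,dz\le\liminf\int\chi_jE_j\,dz$ whenever $\chi_j\ge0$ are uniformly bounded and $\chi_j\to\chi$ a.e.

\emph{Step 3: the inequality $E\le V\cdot\nabla u$.} Let $z_0=(x_0,t_0)$ be a Lebesgue point of $\nabla u$, $V$, $E$ and $f$ with respect to the cylinders $Q^r=B_r(x_0)\times(t_0-r^2,t_0+r^2)$. Denote the mean over $Q^r$ by $\langle\cdot\rangle_r$, and set $\xi_0=\nabla u(z_0)$.

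The function $U=u-\xi_0\cdot x$ solves $U_t=\dv(V-V(z_0))+f$. Testing this equation with a fixed bump function rescaled to $B_r(x_0)$ shows that the weighted spatial means of $U$ oscillate in time by at most $Cr\langle|V-V(z_0)|\rangle_r+Cr^2\langle|f|\rangle_r$. Combining this with Poincar\'e's inequality on the time slices, we find constants $c_r$ such that
\begin{equation}\label{eq:poinc}
r^{-1}\langle|U-c_r|\rangle_r\le C\big\langle|\nabla u-\xi_0|+|V-V(z_0)|+r|f|\big\rangle_r\to0\quad\text{as }r\to0 .
\end{equation}

Let $S(s)=r\tanh(s/r)$ and $\widehat S(0)=0$. Let $\varphi=\varphi_0\big(\frac{x-x_0}r,\frac{t-t_0}{r^2}\big)$, where $\varphi_0\ge0$ is smooth, nontrivial, and compactly supported in the unit cylinder. Multiply \eqref{eq:reg} by $S(u_j-\xi_0\cdot x-c_r)\varphi$ and let $j\to\infty$. With $S$, $S'$ and $\widehat S$ evaluated at $U-c_r$, we get
\[
\big\langle S'(E-V\cdot\xi_0)\varphi\big\rangle_r\le\big\langle\widehat S\varphi_t-SV\cdot\nabla\varphi+fS\varphi\big\rangle_r .
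\]
Since $|S(s)|\le\min\{r,|s|\}$ and $|\widehat S(s)|\le r|s|$, the right-hand side is at most
\[
C\big\langle(1+|V(z_0)|)\,r^{-1}|U-c_r|+|V-V(z_0)|+r|f|\big\rangle_r,
\]
which tends to zero by \eqref{eq:poinc}. Also $0\le1-S'(s)\le\min\{1,|s|/r\}$, so the left-hand side tends to a positive multiple of $(E-V\cdot\nabla u)(z_0)$. Thus $E\le V\cdot\nabla u$ a.e.

\emph{Step 4: conclusion.} For a.e.\ $z$,
\[
\int\big(A(z,\xi)-A(z,\nabla u)\big)\cdot(\xi-\nabla u)\,dY_z=E-V\cdot\nabla u\le0 .
\]
By strict monotonicity, $Y_z$ is the Dirac mass at $\nabla u(z)$. Hence $\nabla u_j\to\nabla u$ in measure, and $V_j\to V_u$ in measure by \eqref{eq:flux}. By equi-integrability both sequences converge in $L^1(Q_T)$, and along a subsequence they converge a.e.

The solutions $u_j$ satisfy \eqref{eq:def} as an equality, with $V_j$, $E_j$ and $f_j$. By \eqref{eq:null}, $E_u=0$ a.e.\ on the set where $u$ takes one of the exceptional values of $S$. Therefore $\liminf S'(u_j)E_j\ge S'(u)E_u$ a.e., and \eqref{eq:def} follows from Fatou's lemma. \qed

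\subsection{Proof of Theorem \ref{th:un}}
Extend $u$ and $v$ by zero outside $\Omega$, and set
\[
\mathcal I(u,v;\varphi)=\int_{Q_T}\left(-(u-v)^+\varphi_t+H(u-v)(V_u-V_v)\cdot\nabla\varphi\right)dz .
\]

\emph{Step 1: an auxiliary measure.} For $\chi\in C_c^\infty(\R^N\times(0,T))$ let
\[
\mathcal R(\chi)=-\int_{Q_T}\big(v^-\chi_t+\one_{\{v<0\}}V_v\cdot\nabla\chi\big)\,dz.
\]
Take $S(r)=-H_\delta(-r)$ in \eqref{eq:def} for $v$, drop the term with $S'$, and let $\delta\to0$. This gives $\mathcal R(\chi)\le\int_{Q_T}|g|\chi\,dz$ for $\chi\ge0$. The difference of the two sides is a nonnegative distribution, hence a Radon measure $\Lambda$ on $\R^N\times(0,T)$. In particular,
\begin{equation}\label{eq:Lambda}
-\mathcal R(\chi)\le\int\chi\,d\Lambda\qquad\text{for }\chi\ge0 .
\end{equation}

\emph{Step 2: doubling of variables.} Let $0\le\varphi\in C_c^\infty(\R^N\times(0,T))$. We treat two cases at once.
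\begin{itemize}
\item[(I)] $\supp\varphi\subset Q_T$. We put $\bar r=r$ for $r\in\R$, and $\iota=0$.
\item[(B)] $\varphi$ is supported, in $x$, in a small ball with the center in $\overline\Omega$. We put $\bar r=r^+$ and $\iota=1$.
\end{itemize}
Let $\rho_\eta=\eta^{-N}\rho(\cdot/\eta)$ be a mollifier supported in $B_\eta(0)$. If the ball in (B) meets $\partial\Omega$, we take $\rho$ supported near $\frac12\vec\nu$, where $\vec\nu$ is the normal at one of the common points. Let $\omega_\tau$ be a mollifier on $\R$, and set
\[
\Phi(x,t,y,s)=\varphi(x,t)\rho_\eta(x-y)\omega_\tau(t-s).
\]
For small $\eta$ and $\tau$, and for $x\in\Omega$, the function $\Phi(x,t,\cdot,\cdot)$ is compactly supported in $Q_T$.

We apply \eqref{eq:def} to $u$ with $S(r)=H_\delta(r-\bar v(y,s))$ and $\widehat S(r)=G_\delta(r-\bar v(y,s))$. In case (B) this is admissible because $S(0)=0$. We apply \eqref{eq:def} to $v$ with
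\[
S(r)=-H_\delta(u(x,t)-\bar r),\qquad\widehat S(r)=G_\delta(u(x,t)-\bar r)+\iota H_\delta(u(x,t))\,r^- .
\]
In case (B), the term of $\widehat S$ containing $r^-$ and the flux over $\{v<0\}$ add up to $H_\delta(u(x,t))\,\mathcal R(\Phi(x,t,\cdot,\cdot))$. We estimate this contribution by \eqref{eq:Lambda}.

Now integrate each inequality in the remaining variables, add the results, and let $\tau\to0$. The time derivatives combine through $\Phi_t+\Phi_s=\varphi_t\rho_\eta\omega_\tau$. The limit exists by the continuity of translations in $L^1$, since $H_\delta$ and $\psi_\delta$ are bounded and Lipschitz continuous. Write $\Psi=\varphi(x,t)\rho_\eta(x-y)$ and $W=\bar u(x,t)-\bar v(y,t)$. With $u$-terms evaluated at $(x,t)$ and $v$-terms at $(y,t)$, we obtain
\begin{equation}\label{eq:double}
\int_0^T\!\!\iint\Big(-G_\delta(W)\Psi_t+H_\delta(W)\big(V_{\bar u}\cdot\nabla_x\Psi-V_{\bar v}\cdot\nabla_y\Psi\big)+\psi_\delta(W)(E_{\bar u}+E_{\bar v})\Psi\Big)dx\,dy\,dt\le J_\eta .
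\end{equation}
Here $J_\eta$ does not depend on $\delta$, and
\[
\lim_{\eta\to0}J_\eta=J:=\int_{Q_T}(f-g)^+\varphi\,dz+\iota\int_{Q_T}\varphi\,d\Lambda .
\]
The integral in \eqref{eq:double} may be taken over all $(x,y)\in\R^{2N}$. Indeed, in case (B) we have $W\le0$ for $x\notin\Omega$, and the integrand vanishes there.

\emph{Step 3: the limits $\delta\to0$ and $\eta\to0$.} Let $\mu$ be the function of Lemma \ref{le:alg} with $\kappa=L\eta^\alpha$. For fixed $t$ put
\[
\mu_1=\mu(|\nabla\bar u|),\quad\mu_2=\mu(|\nabla\bar v|),\quad B_1=(1-\mu_1)V_{\bar u},\quad B_2=(1-\mu_2)V_{\bar v},\quad e_1=E_{\bar u},\quad e_2=E_{\bar v}.
\]
If $\bar u(x,t)=\bar v(y,t)=k$ and $|x-y|\le\eta$, the two exponents are $p(x,t,k)$ and $p(y,t,k)$, which differ by at most $\kappa$. Thus Lemma \ref{le:alg} gives \eqref{eq:levelhyp}.

Let $\delta\to0$ in \eqref{eq:double}. For the last term we use Fatou's lemma in $t$ and Proposition \ref{pro:level}. Since $\nabla_x\Psi+\nabla_y\Psi=\rho_\eta\nabla\varphi$, the result is
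\begin{multline*}
\int_0^T\!\!\iint\Big(-W^+\varphi_t+H(W)(V_{\bar u}-V_{\bar v})\cdot\nabla\varphi\Big)\rho_\eta\,dx\,dy\,dt\\
\le J_\eta+\int_0^T\!\!\iint\big(\mu_1|V_{\bar u}||\nabla_y\Psi|+\mu_2|V_{\bar v}||\nabla_x\Psi|\big)\,dx\,dy\,dt .
\end{multline*}
By the definition of $\mu$ and \eqref{eq:growth}, the last integral is at most
\[
C\eta^{2\alpha-1}\int_{Q_T}(1+E_u+E_v)\,dz,
\]
which tends to zero because $\alpha>\frac12$.

On the left-hand side we may replace $V_{\bar v}(y,t)$ by $V_{\bar v}(x,t)$ at the cost of $o(1)$. On the set $\{\bar u=\bar v\}$ we have $V_{\bar u}=V_{\bar v}$ a.e. Off this set, $\int H(W)\rho_\eta\,dy\to H(\bar u-\bar v)$ a.e. Hence
\[
\mathcal I(\bar u,\bar v;\varphi)\le J .
\]
In case (B), a partition of unity removes the restriction on the size of $\supp\varphi$.

\emph{Step 4: the boundary.} The functions $-v$ and $-u$ are energy solutions for the exponent $p(z,-k)$. Case (B) applied to them bounds $\mathcal I(-u^-,-v^-;\varphi)$ in the same way, with another Radon measure $\Lambda'$. Checking the possible signs of $u$ and $v$, and using \eqref{eq:null}, we see that
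\[
\mathcal I(u,v;\varphi)=\mathcal I(u^+,v^+;\varphi)+\mathcal I(-u^-,-v^-;\varphi).
\]
Therefore, for every $0\le\varphi\in C_c^\infty(\R^N\times(0,T))$,
\begin{equation}\label{eq:B}
\mathcal I(u,v;\varphi)\le2\int_{Q_T}(f-g)^+\varphi\,dz+\int_{Q_T}\varphi\,d(\Lambda+\Lambda').
\end{equation}

Take $0\le\vartheta\in C_c^\infty(0,T)$ and $\zeta_i\in C_c^\infty(\Omega)$ with $0\le\zeta_i\nearrow1$ in $\Omega$. Apply case (I) to $\vartheta\zeta_i$, and apply \eqref{eq:B} to $\vartheta(1-\zeta_i)$, cut off away from $\overline\Omega$. The integrals in \eqref{eq:B} extend over the open set $Q_T$, and the measures are finite on $\Omega\times\supp\vartheta$. So these integrals tend to zero as $i\to\infty$. We conclude that
\[
-\int_{Q_T}(u-v)^+\vartheta'\,dz\le\int_{Q_T}(f-g)^+\vartheta\,dz .
\]
Together with item (3) of Definition \ref{def}, this proves the inequality. Existence follows from Theorem \ref{th:ex}. \qed

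\subsection{Proof of Theorem \ref{th:gr}}
Let $p_j$ be the mollifications of $p$. They satisfy $|\nabla_xp_j|\le L$, and they do not depend on $t$ if $p$ does not. At every Lebesgue point of the map $(t,k)\mapsto p(\cdot,t,k)\in C(\overline\Omega)$ we have $p_j(\cdot,t,k)\to p(\cdot,t,k)$ in $C(\overline\Omega)$. The theorems of Egorov and Lusin then give \eqref{eq:approx}.

Approximate $u_0$ and $f$ by cutting off and mollifying. A $W^{1,1}$ function has $L^1$-norm $O(h)$ on a boundary strip of width $h$. Hence the quantities $\mathcal M$ of the approximate data are bounded by $C\mathcal M$. In case (ii) we also have $u_{0j}=0$ and $\|\partial_tf_j\|_{1,Q_T}\le C(\mathcal M+\|f_t\|_{1,Q_T})$.

By Subsection \ref{sub:ex} and Theorem \ref{th:un}, a subsequence of $(u_j,\nabla u_j,V_j)$ converges in $L^1(Q_T)$ to $(u,\nabla u,V_u)$, where $u$ is the unique energy solution. The bound on $\nabla u$ and assertion (ii) now follow from Lemma \ref{le:grad} by lower semicontinuity.

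The same lemma, the bound on $V_j$ in $L^{q'}(Q_T)$ and H\"older's inequality show that $\curl V_j$ is bounded in $L^{2q/(2q-1)}(Q_T)$. It therefore converges weakly to $\curl V_u$ in this space. For every bounded matrix field $F$,
\[
\int_{Q_T}\big(2F:\curl V_j-|F|^2|V_j|\big)\,dz\le\int_{Q_T}\frac{|\curl V_j|^2}{|V_j|}\,dz\le C\mathcal M .
\]
Passing to the limit and taking the supremum over $F$ completes the proof of \eqref{eq:gr}. \qed

\subsection{Proof of Theorem \ref{th:ce}}
(i) Take $v\in C_c^\infty(\Omega)$ with $v\not\equiv0$ and $|\nabla v|<1$. Set $u_0=v$ and $f=-\Delta v$. Let $p(x,k)=3$ if $k=v(x)$, and $p(x,k)=2$ otherwise.

Suppose that $u$ is an energy solution. Then $W=u-v$ belongs to $L^2(0,T;W^{1,2}_0(\Omega))$ and satisfies
\[
W_t=\dv\big(\nabla W+\one_{\{W=0\}}(|\nabla v|-1)\nabla v\big),\qquad W(\cdot,0)=0 .
\]
We test with $W$ and use $\nabla W=0$ a.e.\ on $\{W=0\}$. This gives $W=0$. But then $\dv((|\nabla v|-1)\nabla v)=0$, so $\int_\Omega|\nabla v|^2dx=\int_\Omega|\nabla v|^3dx$, which is false.

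(ii) Choose $\gamma\in(\frac12,1)$ with $2(1-\gamma)r>1$. Define $c=\frac12\gamma(2\gamma-1)$, and define $\varepsilon$ by $\varepsilon^{2\gamma}=c/2$. We may assume that $B_{2\rho_0}(0)\subset\Omega$. Put
\[
\rho=|x|,\qquad y=\rho-\rho_0,\qquad s=T-t,\qquad R=y^2+s,\qquad\Xi=(y^2+\varepsilon^2s)^\gamma-csR^{\gamma-1}.
\]
Using $\varepsilon^2R\le y^2+\varepsilon^2s\le R$, a direct computation gives
\[
\tfrac12c\gamma R^{\gamma-1}\le\Xi_t\le cR^{\gamma-1},\qquad2cR^{\gamma-1}\le\Xi_{yy}\le CR^{\gamma-1},\qquad|\Xi_y|\le C|y|R^{\gamma-1}.
\]
The radial functions $U=M\rho^{1-N}\Xi_y$ and $F=M\rho^{1-N}\Xi_t$ satisfy $U_t=\dv(Fx/\rho)$. On a thin shell $\{|y|\le y_0\}$, with $y_0<\rho_0/2$, both $U_\rho$ and $F$ are comparable with $MR^{\gamma-1}$. For large $M$ we thus have $U_\rho>1$ on the shell, and
\[
P:=2+\frac{\ln(F/U_\rho)}{\ln U_\rho}\in\left[\tfrac32,\tfrac52\right],\qquad F=U_\rho^{P-1}.
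\]
Since $U$ is strictly increasing in $\rho$ on the shell, $P=\widetilde P(t,U)$ there for a Borel function $\widetilde P$. We set $\widetilde P=2$ at all other pairs $(t,k)$.

Choose smooth radial cutoffs $\chi_1,\chi_2$ with values in $[0,1]$. Let $\chi_1=1$ on $\{|y|\le y_0\}$, with support in $\{|y|<\rho_0/2\}$. Let $\chi_2=1$ on $\{|y|\le y_0/2\}$, with support in $\{|y|<y_0\}$. Define
\[
u=\chi_1U,\qquad p(x,t,k)=2+\chi_2(x)\big(\widetilde P(t,k)-2\big),\qquad f=u_t-\dv V_u .
\]
The exponent satisfies \eqref{eq:H} with $\alpha=1$. The function $f$ vanishes for $|y|<y_0/2$ and is smooth on $\overline Q_T$.

The function $u$ is bounded, both $u$ and $V_u$ are smooth for $t<T$, and $E_u\le C(1+R^{2\gamma-2})$ is integrable. Hence $u$ is the energy solution with the smooth data $u(\cdot,0)$ and $f$. Finally,
\[
\|\nabla u(t)\|_{r,\Omega}^r\ge C^{-1}\int_{-y_0}^{y_0}(y^2+T-t)^{(\gamma-1)r}dy\to\infty\quad\text{as }t\to T.\qquad\qed
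\]

\appendix
\section{Proof of Proposition \ref{pro:level}}\label{sec:app}
Let $D$ be a ball with $\supp\Psi\subset D\times D$. By \eqref{eq:null}, the image under $v$ of the Lebesgue measure on $D\cap\{\nabla v\ne0\}$ is absolutely continuous. By disintegration there are finite measures $\sigma_k$, concentrated on $\{v=k\}$, such that
\[
\int_{D\cap\{\nabla v\neq0\}}h\,dy=\int_\R\int h\,d\sigma_k\,dk
\]
for every Borel function $h$ which is integrable or nonnegative. Let $\tau_k$ be the corresponding measures for $u$.

The maps
\[
k\mapsto\int\Psi(\cdot,y)\,d\sigma_k(y),\qquad k\mapsto\int\Psi(\cdot,y)\nabla v(y)\,d\sigma_k(y)
\]
are Bochner integrable with values in the separable spaces $C(\overline D)$ and $C(\overline D)^N$. Almost every $k$ is a Lebesgue point of both. For such $k$ and \emph{every} $x\in D$,
\begin{equation}\label{eq:A1}
\liminf_{\delta\to0}\int\psi_\delta(k-v(y))\Psi(x,y)\,dy\ge\int\Psi(x,y)\,d\sigma_k(y).
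\end{equation}
Since $H_\delta\to H$ everywhere, integration by parts also gives
\begin{equation}\label{eq:A2}
\int H(k-v(y))\nabla_y\Psi\,dy=\lim_{\delta\to0}\int\psi_\delta(k-v(y))\Psi\nabla v\,dy=\int\Psi\nabla v\,d\sigma_k .
\end{equation}

The exceptional set of $k$ is null and does not depend on $x$. By \eqref{eq:null} we may therefore put $k=u(x)$ for a.e.\ $x$ with $\nabla u(x)\ne0$. We multiply \eqref{eq:A2} by $B_1(x)$ and \eqref{eq:A1} by $e_1(x)$, and integrate in $x$, using Fatou's lemma for \eqref{eq:A1}. This yields
\[
\iint H(u-v)\,B_1\cdot\nabla_y\Psi\,dx\,dy=\int_\R\iint\Psi\,B_1\cdot\nabla v\,d\tau_k\,d\sigma_k\,dk,
\]
\[
\liminf_{\delta\to0}\iint\psi_\delta(u-v)\,e_1\Psi\,dx\,dy\ge\int_\R\iint\Psi\,e_1\,d\tau_k\,d\sigma_k\,dk .
\]
The inner double integrals converge absolutely for a.e.\ $k$, because $B_1,e_1\in L^1(\tau_k)$ and $\nabla v\in L^1(\sigma_k)$.

Exchanging the roles of $u$ and $v$, and noting that $\nabla_xH_\delta(u-k)=\psi_\delta(u-k)\nabla u$, we obtain in the same way
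\[
-\iint H(u-v)\,B_2\cdot\nabla_x\Psi\,dx\,dy=\int_\R\iint\Psi\,B_2\cdot\nabla u\,d\tau_k\,d\sigma_k\,dk,
\]
together with the analogous lower bound for $e_2$. The measure $\tau_k\otimes\sigma_k$ is concentrated on the set $\{u(x)=v(y)\}$. So \eqref{eq:levelhyp} can be multiplied by $\Psi$ and integrated against it, and then integrated in $k$. This proves the proposition. \qed

\end{document}
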